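\documentclass{amsart}

\title[A scaling proof of the local expression]
{A scaling proof of the local expression of the Diederich--Fornaess exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Cont{\mathcal{C}}
\def\CP{\mathbb{CP}}
\def\Im{\operatorname{Im}}
\def\pa{\partial}
\def\dbar{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\eqdef}{\mathrel{\mathop:}=}

\begin{document}

\begin{abstract}
Adachi's formula for the local Diederich--Fornaess exponent of a domain with
$\Cont^3$-smooth Levi-flat boundary is proved by dilating the normal direction and completing a square.
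The hypothesis is the one on which the original proof relies, the strong Oka condition.
It is also shown that this condition is necessary for the formula wherever the exponent is positive,
and that, contrary to the original statement, positivity of the exponent alone is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface $M$ in a complex manifold is Levi-flat when it is foliated by complex hypersurfaces.
If $M$ bounds a domain $\Omega$, a boundary distance function $\delta$ of $\Omega$ induces
a hermitian metric $h_\delta$ on the normal bundle of this foliation.
Brunella \cite{brunella} discovered that leafwise positivity of the normal bundle
produces a strong form of pseudoconvexity of $\Omega$.
Adachi \cite{adachi} made the relation quantitative by computing
the local Diederich--Fornaess exponent $\eta_\delta(p)$ from the two leafwise forms
\[
i\Theta_{h_\delta} \eqdef -i\pa_b\dbar_b \log h_\delta, \qquad
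iA_{h_\delta} \eqdef i\pa_b \log h_\delta \wedge \dbar_b \log h_\delta .
\]

The purpose of this paper is to give a short proof of his formula.
We say that $\delta$ satisfies the \emph{strong Oka condition} at $p \in M$ if
$i\pa\dbar(-\log\delta) \geq \omega$ on $U \cap \Omega$
for some neighborhood $U$ of $p$ in the ambient manifold and some hermitian metric $\omega$ on $U$.

\begin{Thm}[cf. Adachi {\cite[Theorem 1.1]{adachi}}]
\label{main}
Let $\Omega$ be a relatively compact domain in a complex manifold $X$ of dimension $n \geq 2$,
whose boundary $M$ is $\Cont^3$-smooth and Levi-flat.
Let $\delta$ be a $\Cont^3$-smooth boundary distance function of $\Omega$.
If $\delta$ satisfies the strong Oka condition at $p \in M$, then
\begin{equation}
\label{formula}
\eta_\delta(p) = \sup \Big\{ \eta \in (0,1) \;\Big|\;
i\Theta_{h_\delta}(p) - \frac{\eta}{1-\eta}\, iA_{h_\delta}(p) > 0 \Big\}.
\end{equation}
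If it does not, the set on the right hand side is empty.
\end{Thm}

The regularity of $\delta$ is that under which $h_\delta$ is defined in \cite[\S2.2]{adachi}.
The other hypothesis needs a comment.
In \cite{adachi} it is worded as positivity of the exponent $\eta_\delta$.
This is asserted in \cite[Theorem 2.4]{adachi} to be equivalent to the strong Oka condition along $M$,
and it enters the proof in the latter form.
The two conditions are in fact different, and \eqref{formula} can fail under the weaker one.

\begin{Prop}
\label{example}
There are a domain with real-analytic Levi-flat boundary in a compact complex surface
and a $\Cont^\infty$-smooth boundary distance function $\delta$ with $\eta_\delta = 1/2$
such that $i\Theta_{h_\delta}(p) = iA_{h_\delta}(p) = 0$ at some boundary point $p$.
\end{Prop}

Nothing valid is lost by our wording: by the last sentence of Theorem \ref{main},
when $\eta_\delta > 0$ the theorem proves \eqref{formula} at every point where \eqref{formula} is true.
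On surfaces, the formula survives under the weaker hypothesis once denominators are cleared.

\begin{Cor}
\label{surface}
Let $\Omega$, $M$ and $\delta$ be as in Theorem \ref{main}, with $n=2$.
At every $p \in M$ with $\eta_\delta(p) > 0$,
\[
(1-\eta_\delta(p))\, i\Theta_{h_\delta}(p) = \eta_\delta(p)\, iA_{h_\delta}(p).
\]
\end{Cor}

\bigskip

The difficulty in Theorem \ref{main} is that the tangential, mixed and normal entries
of the complex hessian of $-\delta^\eta$ have three different orders of magnitude near $M$.
The proof in \cite{adachi} uses the regularity theorem of Barrett and Fornaess \cite{barrett-fornaess}
and normalizes coordinates along each leaf.
It then finds the asymptotics of the three kinds of entries on a normal segment,
combines them by a lemma on block matrices, and passes from segments to a neighborhood;
positivity of $i\Theta_{h_\delta}$ is obtained by a separate limit argument.
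Related boundary characterizations are now known for general pseudoconvex boundaries,
which we do not treat, by the works of Liu \cite{liu}, Yum \cite{yum}, Adachi and Yum \cite{adachi-yum},
Dall'Ara and Mongodi \cite{dallara-mongodi} and Harrington \cite{harrington}.
The metric-free proofs in \cite[\S4]{adachi-yum} and \cite[\S6]{dallara-mongodi}
(see also \cite[\S2]{adachi-lee-seo}) study a determinant formed from these entries
and identify its leading term by means of the D'Angelo form.

We estimate no entries. After a holomorphic dilation of the normal direction by a factor $s$,
the function $\delta/s$ extends to $s=0$, continuously in the $\Cont^2$ topology,
and becomes $h_\delta(z) \Im w$ there.
For this model, \eqref{formula} is the completion of a square.
Both inequalities in \eqref{formula}, the positivity of $i\Theta_{h_\delta}$ and the uniformity near $p$
then come from the continuity of a single hermitian matrix.
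Beyond calculus and Cauchy's formula, only Frobenius' theorem is used.

The idea of dilating the normal variable to reach a model is borrowed from
Barrett's study of the worm domain \cite{barrett}.
Before dilation, our maps are an explicit version of the normalized coordinates in \cite[\S3.1]{adachi},
which go back to \cite{diederich-fornaess} and \cite{barrett-fornaess}.

\bigskip

Definitions and notation are collected in \S\ref{Sprelim}.
Theorem \ref{main} and Corollary \ref{surface} are proved in \S\ref{Sproof}.
The example for Proposition \ref{example}, which those proofs do not need, is constructed in \S\ref{Sexample}.

\section{Preliminaries}
\label{Sprelim}

Throughout, $\Omega \Subset X$ has $\Cont^3$-smooth Levi-flat boundary $M$.
Real $(1,1)$-forms are regarded as hermitian forms,
and for a $(1,0)$-form $a$ we write $|a|^2 \eqdef i a \wedge \ol{a}$.

\subsection{The Diederich--Fornaess exponent}

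A \emph{boundary distance function} is a function $\delta$ on $\ol\Omega$, here always $\Cont^3$-smooth,
that is positive in $\Omega$ and satisfies $\delta = 0$, $d\delta \neq 0$ on $M$.
We extend it across $M$ as a $\Cont^3$-smooth function.

\begin{Def}
The \emph{local Diederich--Fornaess exponent} $\eta_\delta(p)$ at $p \in M$ is the supremum of
those $\eta \in (0,1)$ for which $-\delta^\eta$ is strictly plurisubharmonic in $\Omega$ near $p$.
Replacing ``near $p$'' with ``near $M$'' defines the \emph{Diederich--Fornaess exponent} $\eta_\delta$ (in the weak sense).
The supremum of the empty set is taken to be $0$.
\end{Def}

For a positive $\Cont^2$-smooth function $f$ and $0 \leq \eta < 1$, put
\[
E_\eta(f) \eqdef i\pa\dbar(-\log f) - \eta\, |\pa \log f|^2 .
\]
Since $i\pa\dbar(-f^\eta) = \eta f^\eta E_\eta(f)$, for $\eta > 0$ the function $-f^\eta$ is
strictly plurisubharmonic exactly where $E_\eta(f) > 0$.
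As $E_\eta(f)$ is non-increasing in $\eta$ and $M$ is compact, we have $\eta_\delta = \inf_{p \in M} \eta_\delta(p)$.
Note that $E_\eta$ commutes with holomorphic pull-backs and that $E_\eta(cf) = E_\eta(f)$ for constants $c>0$.

\subsection{The normal bundle}
\label{Snormal}

Fix $p \in M$ and identify a neighborhood of $p$ in $X$ with an open set of $\C^n$.
The complex tangent distribution of $M$ is $\Cont^2$-smooth and integrable.
By Frobenius' theorem, its leaves near $p$ are the level sets of a real $\Cont^2$-smooth submersion $t$ on $M$.
Together with $n-1$ ambient holomorphic coordinates $z = (z_1, \dots, z_{n-1})$
that restrict to coordinates on the leaf through $p$, it gives a chart $(z,t)$ of $M$, which we center at $p$.
The inverse
\[
\varphi \colon \C^{n-1} \times \R \supset V \to M \subset \C^n, \qquad \varphi(0,0) = p,
\]
is $\Cont^2$-smooth and holomorphic in $z$.
By Cauchy's formula, $\dot\varphi \eqdef \pa\varphi/\pa t$ is also holomorphic in $z$,
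and all $z$-derivatives of $\varphi$ and $\dot\varphi$ are continuous in $(z,t)$.

The vectors $\pa\varphi/\pa z_j$ span the complex tangent space of $M$,
and $\dot\varphi$ is tangent to $M$ but lies outside that space.
Hence these $n$ vectors form a basis of $\C^n$, and $i\dot\varphi$ is transverse to $M$.
Replacing $t$ with $-t$ if necessary, we have $h_\delta \eqdef (d\delta)_\varphi(i\dot\varphi) > 0$, and so
\begin{equation}
\label{metric}
(d\delta)_{\varphi(z,t)}\big(w\, \dot\varphi(z,t)\big) = h_\delta(z,t) \Im w \qquad (w \in \C).
\end{equation}

The function $h_\delta$ is the metric of \cite[\S2.2]{adachi} on the normal bundle,
and $\pa_b$, $\dbar_b$ stand for $\pa$, $\dbar$ in the variable $z$.
A change of foliated chart multiplies $\dot\varphi$ by a function of $t$ and adds a complex tangent vector,
so it multiplies $h_\delta$ by a function of $t$.
Thus $i\Theta_{h_\delta}$ and $iA_{h_\delta}$ are well-defined hermitian forms on $T^{1,0}M$. We abbreviate
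\[
Q_\eta \eqdef i\Theta_{h_\delta} - \frac{\eta}{1-\eta}\, iA_{h_\delta} \qquad (0 \leq \eta < 1).
\]

\section{Brunella's correspondence by scaling}
\label{Sproof}

\subsection{Scaled parametrizations}

Keep $p$ and $\varphi$ as in \S\ref{Snormal}.
For $(z,t,s) \in \C^{n-1} \times \R \times \R$ near the origin and $w \in \C$ with $|w| < 2$, set
\begin{align*}
F_{t,s}(z,w) &\eqdef \varphi(z,t) + s w\, \dot\varphi(z,t), \\
\delta_{t,s}(z,w) &\eqdef \int_0^1 (d\delta)_{F_{t,\tau s}(z,w)}\big(w\, \dot\varphi(z,t)\big)\, d\tau .
\end{align*}
Each $F_{t,s}$ is holomorphic in $(z,w)$.

\begin{Lem}
\label{scaling}
The following hold for $(z,t,s)$ near the origin.
\begin{enumerate}
\item[(a)] $\delta \circ F_{t,s} = s\, \delta_{t,s}$ and $\delta_{t,0}(z,w) = h_\delta(z,t) \Im w$.
\item[(b)] The derivatives of $\delta_{t,s}$ in $(z,w)$ of order $\leq 2$ are continuous in $(z,w,t,s)$, including at $s=0$.
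\item[(c)] $(z,t,s) \mapsto F_{t,s}(z,i)$ is a $\Cont^1$-diffeomorphism onto a neighborhood of $p$,
under which $\{s>0\}$ corresponds to $\Omega$.
For $s>0$, the map $F_{t,s}$ is locally biholomorphic at $(z,i)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from $\delta\circ\varphi = 0$, the fundamental theorem of calculus and \eqref{metric}.
For (b), differentiate under the integral sign; this is allowed because $d\delta$ is $\Cont^2$-smooth
and all $z$-derivatives of $\varphi$, $\dot\varphi$ are continuous.

The differential of the map in (c) at the origin is
$\sum_j (\pa\varphi/\pa z_j)\, dz_j + \dot\varphi\,(dt + i\,ds)$.
It is invertible because the $\pa\varphi/\pa z_j$ and $\dot\varphi$ form a basis of $\C^n$.
By (a) and (b), $\delta_{t,s}(z,i) > 0$, so $\delta(F_{t,s}(z,i))$ has the sign of $s$.
Finally, the Jacobian of $F_{t,s}$ at $(z,i)$ is
$s \det(\pa\varphi/\pa z + is\, \pa\dot\varphi/\pa z,\ \dot\varphi)$, which is non-zero for small $s > 0$.
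\end{proof}

\subsection{Brunella's correspondence}

The next proposition transfers lower bounds between $\Omega$ and $M$ in both directions.
Its case $\eta = 0$ is a local form of Brunella's correspondence
(cf. \cite{brunella}, \cite[Proposition 3.3]{adachi}, \cite[\S3]{adachi-survey}).

\begin{Prop}
\label{key}
Let $0 \leq \eta < 1$. Let $\omega$ be a continuous real $(1,1)$-form on a neighborhood of $p \in M$ in $X$,
and let $\omega_p$ be its restriction to $T^{1,0}_pM$.
\begin{enumerate}
\item[(i)] If $Q_\eta(p) > \omega_p$, then $E_\eta(\delta) > \omega$ in $\Omega$ near $p$.
\item[(ii)] If $E_\eta(\delta) \geq \omega$ in $\Omega$ near $p$, then $Q_\eta(p) \geq \omega_p$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $H(z,t,s)$ be the hermitian form $E_\eta(\delta_{t,s}) - F_{t,s}^*\omega$ at the point $(z,i)$.
It is continuous near the origin by Lemma \ref{scaling} (b).
For $s>0$ it equals $F_{t,s}^*(E_\eta(\delta) - \omega)$ by (a).
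Hence, by (c), it is then positive (semi-)definite exactly when $E_\eta(\delta) - \omega$ is so at $F_{t,s}(z,i)$.

To find $H(0,0,0)$, put $a \eqdef \pa_b \log h_\delta(p)$ and $b \eqdef (\pa \log \Im w)|_{w=i} = dw/2i$.
We have $\delta_{0,0} = h_\delta(z,0) \Im w$, and $i\pa\dbar(-\log \Im w) = |b|^2$ at $w=i$ since $\Im w$ is harmonic.
Therefore
\begin{align*}
H(0,0,0) &= i\Theta_{h_\delta}(p) + |b|^2 - \eta\, |a+b|^2 - \omega_p \\
&= \big(Q_\eta(p) - \omega_p\big) + (1-\eta) \Big| b - \frac{\eta}{1-\eta}\, a \Big|^2 .
\end{align*}
The first term involves only $dz_1, \dots, dz_{n-1}$, and $b - \frac{\eta}{1-\eta}a$ completes these to a basis.
So $H(0,0,0)$ is positive (semi-)definite exactly when $Q_\eta(p) - \omega_p$ is.

In case (i), it follows that $H>0$ near the origin, and (c) gives the conclusion.
In case (ii), $H(0,0,s) \geq 0$ for small $s>0$, and we let $s \searrow 0$.
\end{proof}

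\subsection{Expression of the local exponent}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key} with $\eta = 0$ and $\omega$ a sufficiently small hermitian metric,
the strong Oka condition at $p$ is equivalent to $Q_0(p) > 0$.
Since $Q_\eta \leq Q_0$, the set in \eqref{formula} is empty when this condition fails.

By Proposition \ref{key} with $\omega = 0$,
\[
\sup\{ \eta \in (0,1) \mid Q_\eta(p) > 0 \} \;\leq\; \eta_\delta(p) \;\leq\; \sup\{ \eta \in (0,1) \mid Q_\eta(p) \geq 0 \}.
\]
When $Q_0(p) > 0$, the two ends agree.
Indeed, for $0 < \eta' < \eta$ the form $Q_{\eta'}$ is a convex combination of $Q_0$ and $Q_\eta$ with positive weights,
so $Q_\eta(p) \geq 0$ implies $Q_{\eta'}(p) > 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surface}]
As $T_p^{1,0}M$ is a line, we may view the two forms at $p$ as real numbers $\Theta$ and $A \geq 0$.
Proposition \ref{key} (ii) gives $\Theta \geq \frac{\eta}{1-\eta}A$ for some $\eta > 0$.
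If $\Theta = 0$, then $A = 0$ and both sides of the identity vanish.
If $\Theta > 0$, then the strong Oka condition holds at $p$, and \eqref{formula} reads $\eta_\delta(p) = \Theta/(\Theta + A)$.
\end{proof}

\begin{Rem}
For $\eta \in (0,1)$ and $\alpha = \eta/(1-\eta)$ we have
$i\pa_b\dbar_b(-h_\delta^\alpha) = \alpha h_\delta^\alpha Q_\eta$.
On a surface, Corollary \ref{surface} thus shows that $h_\delta^\alpha$ is harmonic
along any leaf on which $\eta_\delta(\cdot) \equiv \eta$.
This is the only use of the formula in the construction of conformal harmonic measures
in \cite[Proposition 1.3]{adachi}, which is therefore unaffected by Proposition \ref{example}.
\end{Rem}

\section{The role of the strong Oka condition}
\label{Sexample}

Ohsawa and Sibony \cite{ohsawa-sibony} showed that the strong Oka condition along $M$ implies $\eta_\delta > 0$.
We finish by showing that the converse fails for a fixed $\delta$.
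We pull back the disc bundle of \cite[Example 4.5]{adachi} by a branched covering, which creates zeros of the curvature,
and then restore strict plurisubharmonicity by a perturbation that does not change $h_\delta$.

\begin{proof}[Proof of Proposition \ref{example}]
Let $\Sigma = \D/\Gamma$ be a compact Riemann surface uniformized by the unit disc,
and let $S \to \Sigma$ be a double covering branched over two points.
With $\Gamma$ acting diagonally, let $\Omega \subset X$ be the pull-backs to $S$ of the bundles
$(\D \times \D)/\Gamma \subset (\D \times \CP^1)/\Gamma$ over $\Sigma$.
Write $z$ for a local lift of $S \to \Sigma$ to $\D$ and $\zeta$ for the corresponding fiber coordinate.
The boundary $M = \{|\zeta| = 1\}$ is real-analytic and Levi-flat,
and $dz$ vanishes exactly over the two ramification points.
The expression
\[
\rho \eqdef \frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\ol{z}\zeta|^2}
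\]
is invariant under the diagonal action of $\mathrm{Aut}(\D)$, so it defines a boundary distance function of $\Omega$.
Choose a smooth function $\chi \colon S \to \R$ that equals $|u|^2$ near each ramification point,
where $u$ is a holomorphic coordinate centered there, and put
\[
\delta \eqdef \rho\, e^{-\chi\rho}.
\]

Since $d\delta = d\rho$ on $M$, writing $\zeta = e^{it}$ gives
\[
h_\delta = 2\,\frac{1-|z|^2}{|e^{it}-z|^2}, \qquad
i\Theta_{h_\delta} = iA_{h_\delta} = \frac{|dz|^2}{(1-|z|^2)^2}.
\]
Both forms vanish over the ramification points.
At every other $p \in M$, Theorem \ref{main} gives $\eta_\delta(p) = 1/2$.
It remains to prove that $\eta_\delta(p) \geq 1/2$ when $p \in M$ lies over a ramification point.

We first examine $\psi \eqdef -\log\rho$.
At any given point of $\Omega$ we may assume $z=0$ by invariance. With $v \eqdef d\zeta/\rho$, we have at that point
\[
\pa\psi = \ol{\zeta}\,(v - dz), \qquad
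i\pa\dbar\psi = \frac{1+\rho}{2}\,|v-dz|^2 + \frac{1-\rho}{2}\,|v+dz|^2 .
\]
Hence $|\pa\psi|^2 \leq 2\, i\pa\dbar\psi$ on $\Omega$.
Moreover, $i\pa\dbar\psi$ is positive along the fibers, and it is positive definite where $dz \neq 0$ and $\rho < 1$.

Now work in $\Omega$ near $p$, and put $m \eqdef |u|^2\rho$ and $\theta \eqdef du - u\,\pa\psi$.
Then $-\log\delta = \psi + m$, and differentiation gives
\[
\pa(-\log\delta) = \pa\psi + \rho\,\ol{u}\,\theta, \qquad
E_0(\delta) = (1-m)\, i\pa\dbar\psi + \rho\,|\theta|^2 .
\]
Near $p$ we have $m<1$ and $\rho<1$, and the form $E_0(\delta)$ is positive definite.
Indeed, where $u \neq 0$ its first term is positive definite.
Where $u = 0$ we have $\theta = du$, so the second term vanishes only along the fiber, on which the first term is positive.
By $|\pa\psi|^2 \leq 2\, i\pa\dbar\psi$ and the Cauchy--Schwarz inequality,
\[
|\pa\log\delta|^2 \leq \Big( \frac{2}{1-m} + m \Big) E_0(\delta).
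\]
As $m$ tends to $0$ at $p$, for each $\eta < 1/2$ we obtain $E_\eta(\delta) > 0$ in $\Omega$ near $p$.
Thus $\eta_\delta(p) \geq 1/2$, and $\eta_\delta = 1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adachi}
M. Adachi,
\emph{A local expression of the Diederich--Fornaess exponent and the exponent of conformal harmonic measures},
Bull. Braz. Math. Soc. (N.S.) \textbf{46} (2015), no. 1; arXiv:1403.3179.

\bibitem{adachi-survey}
M. Adachi,
\emph{On a global estimate of the Diederich--Fornaess index of Levi-flat real hypersurfaces},
Adv. Stud. Pure Math. \textbf{72} (2017), 259--268.

\bibitem{adachi-lee-seo}
M. Adachi, S. Lee and A. Seo,
\emph{Intermediate pseudoconvexity of fiber bundles},
arXiv:2606.15533.

\bibitem{adachi-yum}
M. Adachi and J. Yum,
\emph{Diederich--Forn{\ae}ss and Steinness indices for abstract CR manifolds},
arXiv:2003.01330.

\bibitem{barrett}
D. E. Barrett,
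\emph{Behavior of the Bergman projection on the Diederich--Forn{\ae}ss worm},
Acta Math. \textbf{168} (1992), 1--10.

\bibitem{barrett-fornaess}
D. E. Barrett and J. E. Forn{\ae}ss,
\emph{On the smoothness of Levi-foliations},
Publ. Mat. \textbf{32} (1988), 171--177.

\bibitem{brunella}
M. Brunella,
\emph{On the dynamics of codimension one holomorphic foliations with ample normal bundle},
Indiana Univ. Math. J. \textbf{57} (2008), 3101--3113.

\bibitem{dallara-mongodi}
G. M. Dall'Ara and S. Mongodi,
\emph{The core of the Levi distribution},
arXiv:2109.04763.

\bibitem{diederich-fornaess}
K. Diederich and J. E. Forn{\ae}ss,
\emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle},
Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{harrington}
P. S. Harrington,
\emph{The strong Diederich--Forn{\ae}ss index on $C^2$ domains in Hermitian manifolds},
arXiv:2209.04679.

\bibitem{liu}
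B. Liu,
\emph{The Diederich--Forn{\ae}ss index I: for domains of non-trivial index},
arXiv:1701.00293.

\bibitem{ohsawa-sibony}
T. Ohsawa and N. Sibony,
\emph{Bounded p.s.h. functions and pseudoconvexity in K\"ahler manifold},
Nagoya Math. J. \textbf{149} (1998), 1--8.

\bibitem{yum}
J. Yum,
\emph{CR-invariance of the Steinness index},
arXiv:1908.01214.

\end{thebibliography}

\end{document}
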